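\documentclass[11pt]{amsproc}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\providecommand{\C}{}
\renewcommand{\C}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\dd}{\mathrm{d}}
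\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\smat}[1]{\bigl(\begin{smallmatrix}#1\end{smallmatrix}\bigr)}

\begin{document}

\title{Non-integrality of real quadratic values of modular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11F67; Secondary 11F03, 11J91, 11R37}

\begin{abstract}
Hecke considered cycle integrals of modular functions in connection with the class field problem for real quadratic fields, and Kaneko asked for their arithmetic meaning. We prove that they do not share the arithmetic of singular moduli. At any level, and after division by any period, they cannot all be algebraic integers of a number field, or logarithms of its units, subject to a reciprocity law. The values of $\Z[j]$, which form a lattice at CM points, are dense at real quadratic points. Both results follow from an exponential lower bound for the heights of Fourier coefficients of modular integrals.
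\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Writing to Dedekind in 1880, Kronecker called it the dearest dream of his youth to construct the abelian extensions of imaginary quadratic fields by complex multiplication. Real quadratic irrationalities lie on the boundary of the upper half-plane $\bbH$, where modular functions have no values. When Hecke discussed the real quadratic case with Hasse in 1926, he considered integrals along closed geodesics instead~\cite[Section~2.6]{HH}. These integrals were later studied by Kaneko~\cite{Kan} and Duke--Imamo\={g}lu--T\'{o}th~\cite{DIT11} as real quadratic analogues of singular moduli. It has remained open whether, suitably normalized, they have the two basic properties of singular moduli, namely integrality and a reciprocity law. In this paper, we show that they do not.

Put $\Gamma\coloneqq\SL_2(\Z)$ and $q\coloneqq e^{2\pi iz}$. Let $\calM$ be the ring of holomorphic functions on $\bbH$ that are invariant under some principal congruence subgroup $\Gamma(L)$ and meromorphic at the cusps. For a real quadratic irrationality $w$ with conjugate $w'$, let $S_w$ be the geodesic from $w'$ to $w$. Every $f\in\calM$ is periodic along $S_w$, and its \emph{value} at $w$ is the mean
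\[
	\val_f(w)\coloneqq\int_I f(z)\,\dd s\bigg/\int_I\dd s,\qquad \dd s\coloneqq\frac{|\dd z|}{\Im z},
\]
over a period $I\subset S_w$. Kaneko's function is $\val_j$, where $j=q^{-1}+744+\cdots$. We use the $\Z$-basis $j_m=q^{-m}+O(q)$, $m\ge0$, of $\Z[j]$.

The analytic side of the analogy is well developed. Duke--Imamo\={g}lu--T\'{o}th~\cite{DIT11} proved that the traces of the cycle integrals of $j_1$ are coefficients of a mock modular form, in parallel with Zagier's theorem on traces of singular moduli~\cite{Zag}. For the size and distribution of $\val_j$, see~\cite{BI,BHI,Mat26a}. Arithmetic structure has been found in related settings: cycle integrals in higher weights satisfy rationality theorems~\cite{KZ,ABS}, and Darmon--Vonk~\cite{DV} proposed a $p$-adic theory of real quadratic singular moduli. For $\val_j$ itself, Kaneko's computations did not detect algebraicity. Such computations cannot exclude an unknown period or a large denominator, and we know of no earlier theorem that does.

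Our first result makes no choice of period or field. Recall that if $\tau_1,\dots,\tau_h$ represent the CM points of a given discriminant, then $f\mapsto(f(\tau_1),\dots,f(\tau_h))$ maps $\Z[j]$ onto an order of $\Q(j(\tau_1))$ in its Minkowski embedding. Thus integrality and reciprocity together make the image a lattice.

Now let $w_1,\dots,w_h$ be real quadratic irrationalities whose unoriented closed geodesics on $\Gamma\backslash\bbH$ are distinct and are permuted by $z\mapsto-\overline z$. For instance, take all the geodesics of a given discriminant. Write $s\mapsto s^*$ for the permutation. Since $j(-\overline z)=\overline{j(z)}$, the values of any $f\in\Z[j]$ form a point of the real vector space
\[
	\calE\coloneqq\{x\in\C^h:x_{s^*}=\overline{x_s}\text{ for all }s\}.
\]

\begin{theorem}\label{thm:A}
The points $(\val_f(w_1),\dots,\val_f(w_h))$, for $f\in\Z[j]$, are dense in $\calE$.
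\end{theorem}

One might hope to restore integrality by raising the level, by twisting with characters, or by allowing several periods. Our second result treats these possibilities together. By a \emph{sequence of real quadratic values} we mean a finite sum
\begin{align}\label{eq:values}
	a(m)=\sum_s\val_{g_sj_m}(w_s)\qquad(m\ge0),
\end{align}
with arbitrary $g_s\in\calM$ and arbitrary real quadratic irrationalities $w_s$. We shall see that $|a(m)|\le e^{o(m)}$. Suppose that, for some integer $\kappa\ge0$ and some $\Omega_1,\dots,\Omega_r\in\C$, we can write
\begin{align}\label{eq:coordinates}
	m^\kappa a(m)=x_1(m)\Omega_1+\dots+x_r(m)\Omega_r,\qquad x_l(m)\in\Q\qquad(m\ge1).
\end{align}
Let $b_n$ be the least common denominator of the $x_l(m)$ with $m\le n$, and define the height
\begin{align}\label{eq:height}
	H(n)\coloneqq b_n\max\bigl(1,\ \max_{l\le r,\,m\le n}|x_l(m)|\bigr).
\end{align}

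\begin{theorem}\label{thm:B}
Let $a$ be a nonzero sequence of real quadratic values. For every representation~\eqref{eq:coordinates}, there is $c>0$ such that $H(n)\ge e^{cn}$ for all large $n$.
\end{theorem}

Nothing is assumed about the arithmetic nature of the $\Omega_l$. The gap between the size of $a(m)$ and the size of its coordinates has the following consequences. For a nonsquare discriminant $d>0$, let $\Tr_d(f)$ be the sum of the integrals of $f\,\dd s$ over the closed geodesics attached to the $\Gamma$-classes of integral binary quadratic forms of discriminant $d$.

\begin{corollary}\label{cor:C}
Let $a$ be a nonzero sequence of real quadratic values, let $\Omega\in\C^\times$, and let $\bbK\subset\C$ be a number field. Each of the following statements is false.
\begin{enumerate}
\item[(i)] For all $m\ge1$ we have $a(m)=\Omega\alpha_m$ with $\alpha_m\in\calO_\bbK$, and for every embedding $\iota\colon\bbK\to\C$ the numbers $\iota(\alpha_m)$ are given by a sequence of real quadratic values.
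\item[(ii)] For all $m\ge1$ we have $a(m)=\Omega\log|u_m|$ with $u_m\in\calO_\bbK^\times$, and for every embedding $\iota$ the numbers $\log|\iota(u_m)|$ are given by a sequence of real quadratic values.
\item[(iii)] For some fundamental discriminant $d>1$ and some integer $\kappa\ge0$, we have $n^\kappa\Tr_{dn^2}(j_1)\in\Omega\Z$ for all $n\ge1$.
\end{enumerate}
\end{corollary}

Statement (i) is the analogue of complex multiplication, (ii) is modeled on Stark units, and (iii) is the analogue of the integrality of Zagier's traces. Our results concern infinite families of values. They do not prove that any individual $\val_j(w)$ is irrational, and they do not exclude algebraic values of exponentially growing height.

Section~\ref{sec2} realizes~\eqref{eq:values} as the coefficients of a modular integral and proves a zero estimate for polynomials in its derivatives. The main point there is that a nonzero pole of the period function makes two unipotent flows reach a Zariski dense set of jets. In Section~\ref{sec3}, we construct an auxiliary function vanishing to high order at the cusp $0$, extract small nonzero numbers from its expansion at $i\infty$, and deduce the theorems by elimination. Auxiliary functions with integral $q$-expansions are familiar from the work of Barr\'e-Sirieix--Diaz--Gramain--Philibert~\cite{BDGP}, Nesterenko~\cite{Nes}, and Calegari--Dimitrov--Tang~\cite{CDT}. The functions in those works satisfy algebraic differential equations, whereas ours do not.

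\section{Modular integrals and a zero estimate}\label{sec2}

Let $k$ be an even integer. For $\sigma=\smat{a&b\\c&d}\in\SL_2(\R)$, put $(f|_k\sigma)(z)\coloneqq(cz+d)^{-k}f(\sigma z)$. We write
\[
	S\coloneqq\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
	T^t\coloneqq\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
	V^t\coloneqq S^{-1}T^tS=\begin{pmatrix}1&0\\-t&1\end{pmatrix},\qquad
	\theta\coloneqq\frac1{2\pi i}\frac{\dd}{\dd z},
\]
and $j=E_4^3/\Delta$ as usual. To treat all levels at once, we allow period functions with coefficients in $\calM$.

\begin{definition}\label{def:mi}
A \emph{modular integral of weight $k$} is a series $F=\sum_{m\ge0}a(m)q^m$, convergent on $\bbH$, such that
\begin{align}\label{eq:period}
	\rho\coloneqq F|_kS-F=\sum_sg_s\varphi_s,
\end{align}
where the sum is finite, $g_s\in\calM$, and the $\varphi_s$ are rational functions without poles in $\bbH$. We call $F$ \emph{singular} if~\eqref{eq:period} can be chosen so that the $g_s$ are linearly independent over $\C$ and some $\varphi_s$ has a pole in $\C\setminus\{0\}$.
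\end{definition}

The results of Section~\ref{sec1} will follow from the next theorem, which is proved in Section~\ref{sec3-3}.

\begin{theorem}\label{thm:main}
Let $F=\sum_{m\ge0}a(m)q^m$ be a singular modular integral. For every representation~\eqref{eq:coordinates}, the height~\eqref{eq:height} satisfies
\[
	\liminf_{n\to\infty}\frac{\log H(n)}{n}>0.
\]
\end{theorem}

\subsection{Generating series of real quadratic values}\label{sec2-1}

We use Knopp's existence theorem~\cite[Theorem~3]{Kn74} in the following form. Suppose that $R(\sigma)$, for $\sigma\in\Gamma$, are holomorphic functions on $\bbH$, each of size $O(|z|^A+(\Im z)^{-A})$ for some $A>0$, such that
\begin{align}\label{eq:cocycle}
	R(\sigma_1\sigma_2)=R(\sigma_1)|_k\sigma_2+R(\sigma_2),\qquad R(T)=0.
\end{align}
Then there is a function $G$, holomorphic on $\bbH$ and meromorphic at $i\infty$, with $G|_k\sigma-G=R(\sigma)$ for all $\sigma\in\Gamma$.

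For constant $g_s$, the next proposition is due to Duke--Imamo\={g}lu--T\'{o}th~\cite{DIT10,DIT11}, and the reduction to an integral over a fixed arc appears in~\cite[Lemma~4.1]{BI}. We use the cocycle of~\cite{DIT17}, written with differences of signs as in~\cite[Section~2.1]{Mat26b}.

\begin{proposition}\label{prop:generating}
If $a$ is a nonzero sequence of real quadratic values, then $\sum_{m\ge0}a(m)q^m$ is a singular modular integral of weight $2$. In particular, $|a(m)|\le e^{o(m)}$.
\end{proposition}

\begin{proof}
First consider one term $\val_{gj_m}(w)$. The stabilizer of $w$ in $\Gamma$ is $\{\pm\gamma^n:n\in\Z\}$, where $\gamma$ translates $S_w$ toward $w$ by a distance $\ell_w$. Averaging the finitely many functions $g\circ\gamma^n$ does not change the sequence, so we may assume $g\circ\gamma=g$. For $v=\delta^{-1}w$ with $\delta\in\Gamma$, put
\[
	\omega_v(z)\coloneqq g(\delta z)\left(\frac1{z-v'}-\frac1{z-v}\right),\qquad\epsilon_v\coloneqq\sgn(v-v').
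\]
These depend only on $v$, and $\omega_v|_2\sigma=\omega_{\sigma^{-1}v}$ for $\sigma\in\Gamma$. On $S_w$ we have $\omega_w\,\dd z=g\,\dd s$. Hence, for any $z_1\in\bbH$,
\begin{align}\label{eq:cycle}
	\ell_w\val_{gj_m}(w)=\int_{z_1}^{\gamma z_1}j_m\omega_w\,\dd z.
\end{align}
Define
\[
	R(\sigma)\coloneqq\frac12\sum_{v\in\Gamma w}(\epsilon_{\sigma v}-\epsilon_v)\,\omega_v.
\]
A term contributes only when $\sigma^{-1}\infty$ lies between $v$ and $v'$, which happens for finitely many $v$; see~\cite[Section~2.1]{Mat26b}. Reindexing gives~\eqref{eq:cocycle} in weight $2$. Since $Sv-Sv'=(v-v')/(vv')$, we have
\begin{align}\label{eq:RS}
	R(S)=-\sum_{v\in\Gamma w,\ vv'<0}\epsilon_v\omega_v.
\end{align}

Choose $n$ so that the finitely many functions $\Delta^n\cdot(g\circ\delta)$ are holomorphic modular forms. Knopp's theorem applies to $\Delta^nR$ in weight $12n+2$. Divide the resulting function by $\Delta^n$, and remove its principal part at $i\infty$ by subtracting a combination of the weight $2$ forms $\theta j_m$. We obtain a modular integral $F$ of weight $2$ with period function $R(S)$.

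Put $\zeta\coloneqq e^{\pi i/3}$. The $m$th coefficient of $F$ is the constant term of $j_mF$. Since $S$ fixes $i$ and sends $\zeta$ to $\zeta-1$, this coefficient equals
\begin{align}\label{eq:arc}
	\int_{\zeta-1}^{\zeta}j_mF\,\dd z=-\int_i^\zeta j_mR(S)\,\dd z=\sum_{v\in\Gamma w,\ vv'<0}\epsilon_v\int_i^\zeta j_m\omega_v\,\dd z.
\end{align}
The arcs $\delta[i,\zeta]$, for $\delta\in\Gamma/\{\pm1\}$, are the half-edges of the tree dual to the Farey tessellation. Such an arc lies on the line of the tree from $w'$ to $w$ exactly when $v=\delta^{-1}w$ satisfies $vv'<0$. It then points toward $w$ exactly when $\epsilon_v=1$. Evaluating~\eqref{eq:cycle} along one period of this line shows that~\eqref{eq:arc} equals $\ell_w\val_{gj_m}(w)$.

By linearity, $\sum a(m)q^m$ is a modular integral with period function $\rho=\sum_vG_v/(z-v)$, where $G_v\in\calM$ and $v$ runs over finitely many real quadratic irrationalities. Moreover, $a(m)=-\int_i^\zeta j_m\rho\,\dd z$, so some $G_v$ is nonzero. Expanding the $G_v$ in a basis of their span shows that the modular integral is singular. The bound on $a(m)$ follows from convergence on $\bbH$.
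\end{proof}

\subsection{Unipotent flows on jets}\label{sec2-2}

Fix a singular modular integral $F$ of weight $k$ and integers $\kappa\ge0$ and $N\ge1$. Put
\[
	F_l\coloneqq\theta^{\kappa+l}F,\qquad\bF\coloneqq(F_1,\dots,F_N),\qquad N'\coloneqq N+\kappa+4.
\]

\begin{proposition}\label{prop:orbit}
There are $z_0\in\bbH$ and $C>0$ with the following property. For every $D\ge1$ and every nonzero $P\in\C[Y_1,\dots,Y_N]$ of degree at most $D$, some $\sigma\in\Gamma$ with entries at most $CD^{N'}$ in absolute value satisfies $P(\bF(\sigma z_0))\ne0$.
\end{proposition}

\begin{proof}
Choose~\eqref{eq:period} as in the definition of a singular modular integral. Let $L$ be a common level of the $g_s$, and let $v\ne0$ be a pole of some $\varphi_s$. Put
\[
	\psi_s\coloneqq\frac{\dd}{\dd t}\Big|_{t=0}\varphi_s|_kV^t=z^2\varphi_s'+kz\varphi_s.
\]
Since $v\ne0$, some $\psi_s$ has a pole at $v$. Let $p$ be the largest order of such a pole, and let $e_s$ be the coefficient of $(z-v)^{-p}$ in $\psi_s$. Then $g\coloneqq\sum_se_sg_s$ is nonzero. Choose $z_0$ with $g(z_0)\ne0$, and write
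\[
	Jf\coloneqq\bigl(f(z_0),f'(z_0),\dots,f^{(N+\kappa)}(z_0)\bigr),\qquad
	B(\sigma)\coloneqq J\Bigl(\sum_sg_s\cdot(\varphi_s|_k\sigma)\Bigr).
\]

On $\SL_2(\R)\times\C^{N+\kappa+1}$, consider the flows
\[
	\alpha_t(\sigma,u)\coloneqq(T^t\sigma,u),\qquad
	\beta_t(\sigma,u)\coloneqq\bigl(V^t\sigma,\ u+B(\sigma)-B(V^t\sigma)\bigr).
\]
For $t\in\Z$, the function $F$ is invariant under $T^t$, and $F+\rho=F|_kS$ is invariant under $V^t$. Therefore, for $t\in L\Z$, both $\alpha_t$ and $\beta_t$ preserve the set
\begin{align}\label{eq:jet-set}
	\{(\sigma,J(F|_k\sigma)):\sigma\in\Gamma(L)\}.
\end{align}
Let $\phi_n(t_1,\dots,t_n)$ be the result of applying $\alpha_{t_1},\beta_{t_2},\alpha_{t_3},\dots$ in turn to $x_0\coloneqq(1,JF)$.

Let $\calO$ be the ring obtained from the complex coordinate ring of $\SL_2\times\mathbb A^{N+\kappa+1}$ by inverting all regular functions of $\sigma$ that have no zeros on $\SL_2(\R)$. It is a domain of Krull dimension at most $N'$, and it contains the components of $B$. Let $I_n\subset\calO$ be the ideal of functions vanishing on $\phi_n(\R^n)$. Since $\phi_n$ is real analytic, these ideals are prime, and $I_0\supsetneq I_1\supset I_2\supset\cdots$.

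We claim that $I_{N'}=0$. If all inclusions up to $I_{N'}$ are strict, this follows from the dimension bound. Otherwise, $I_n=I_{n+1}$ for some $1\le n<N'$. One of the two flows preserves $\phi_n(\R^n)$, and the other maps it into $\phi_{n+1}(\R^{n+1})$. Hence $I_n$ is stable under their generating vector fields
\[
	\mathsf A=\mathsf e,\qquad\mathsf B=\mathsf f-(\mathsf fB)\cdot\partial_u,
\]
where $\mathsf e$ and $\mathsf f$ generate left multiplication by $T^t$ and $V^t$. It is also stable under all iterated brackets of $\mathsf A$ and $\mathsf B$.

As in the Chow--Rashevskii theorem, we check that these fields span the complex tangent space at $x_0$. The fields $\mathsf A$, $\mathsf B$, and $[\mathsf A,\mathsf B]$ project to a basis of $\mathfrak{sl}_2$. For $m\ge3$, we have $(\operatorname{ad}\mathsf A)^m\mathsf B=-(\mathsf e^m\mathsf fB)\cdot\partial_u$, and
\[
	(\mathsf e^m\mathsf fB)(1)=\frac{\dd^m}{\dd t^m}\Big|_{t=0}J\Bigl(\sum_sg_s(z)\psi_s(z+t)\Bigr).
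\]
Suppose that a linear form $\mu=\mu_0u_0+\dots+\mu_lu_l$ with $\mu_l\ne0$ kills all these vectors. Then the rational function
\[
	t\longmapsto\mu\Bigl(J\Bigl(\sum_sg_s(z)\psi_s(z+t)\Bigr)\Bigr)
\]
is a polynomial. But by Leibniz's rule it has a pole of order exactly $p+l$ at $t=v-z_0$, because $\mu_lg(z_0)\ne0$. So the fields span the tangent space. If $I_n$ were nonzero, take a nonzero element with the least order of vanishing at $x_0$. This order is positive, and one of the fields would lower it. Thus $I_n=0$, and the claim follows.

By the chain rule, there are $y_1,\dots,y_N\in\calO$ such that
\[
	y_l(\sigma,J(f|_k\sigma))=(\theta^{\kappa+l}f)(\sigma z_0)
\]
for every holomorphic $f$ on $\bbH$. At $\sigma=1$ they are nonzero multiples of distinct coordinates of $u$. Thus $P(y_1,\dots,y_N)\ne0$ in $\calO$. Write $y_l\circ\phi_{N'}=p_l/p_0$, where $p_0,\dots,p_N$ are polynomials in $t_1,\dots,t_{N'}$ and $p_0$ has no real zeros. Their degrees are bounded by an integer $C_0\ge1$ independent of $P$ and $D$.

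By the claim, $p_0^DP(p_1/p_0,\dots,p_N/p_0)$ is a nonzero polynomial of degree at most $C_0D$. It is therefore nonzero at some $t\in\{0,L,\dots,C_0DL\}^{N'}$. The point $\phi_{N'}(t)$ belongs to~\eqref{eq:jet-set}, so its first component $\sigma$ satisfies $P(\bF(\sigma z_0))\ne0$. The entries of $\sigma$ are at most $(1+C_0DL)^{N'}$ in absolute value.
\end{proof}

\subsection{A lower bound for Fourier coefficients}\label{sec2-3}

Fix an integer $K>2\kappa+8$ and take $N=3K$, so that $2N'<7K$. For positive integers $D$ and $W$, put
\begin{align}\label{eq:parameters}
	\lambda\coloneqq D^K,\qquad\eta\coloneqq\lambda^{-7},\qquad M\coloneqq\lambda W,\qquad n_1\coloneqq D\lambda^7W.
\end{align}
Note that $n_1\eta=DW$. From now on, $C$ denotes positive constants that may change from line to line and may depend on the fixed data, including $K$, but not on $D$ or $W$. \emph{We always assume that $D$ is sufficiently large, and that $W$ is sufficiently large in terms of $D$.} In particular, a factor that depends only on $D$, or grows polynomially in $W$ for fixed $D$, is at most $e^W$.

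For a polynomial $P$, let $\|P\|$ be the sum of the absolute values of its coefficients. Let $\calP_{D,W}$ be the space of $P\in\C[X,Y_1,\dots,Y_N]$ of degree at most $W$ in $X$ and of total degree at most $D$ in the $Y_l$. For such $P$, define
\[
	\Phi_P\coloneqq\Delta^WP(j,F_1,\dots,F_N)=\sum_{n\ge0}c_nq^n.
\]
The coefficients of $E_4^3$ and $\Delta$ grow polynomially. Hence
\begin{align}\label{eq:forms}
	|\Delta(z)^Wj(z)^t|\le y^{-CW}\qquad(0\le t\le W,\quad\Im z\ge y,\quad0<y\le1/2).
\end{align}
Since each $F_l$ is bounded on $\Im z\ge\eta$, it follows that
\begin{align}\label{eq:upper}
	|\Phi_P(z)|\le D^{CW}\|P\|\qquad(\Im z\ge\eta).
\end{align}

\begin{proposition}\label{prop:zero}
For every $P\in\calP_{D,W}$, we have $\max_{n\le n_1}|c_n|\ge e^{-CW}\|P\|$.
\end{proposition}

\begin{proof}
Let $\nu$ run over the exponents of the monomials of degree at most $D$ in $Y_1,\dots,Y_N$. By Proposition~\ref{prop:orbit}, there are $\sigma_l\in\Gamma$, with entries $O(D^{N'})$, such that the square matrix $(\bF(\sigma_lz)^\nu)_{l,\nu}$ is invertible at $z=z_0$. Its determinant is holomorphic on $\bbH$ and not identically zero. It therefore has no zeros on some segment
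\[
	I=\{x+iy_0:|x|\le1/2\},\qquad1\le y_0\le2.
\]
These choices depend on $D$ but not on $W$ or $P$. For $z\in I$, we have $\Im\sigma_lz\ge C^{-1}D^{-2N'}\ge2\eta$.

Write $P=\sum_\nu p_\nu(X)Y^\nu$ and $f_\nu\coloneqq\Delta^Wp_\nu(j)$, and let $\mu$ be the supremum of $|\Phi_P|$ on $\Im z\ge2\eta$. Each $f_\nu$ is a holomorphic modular form of weight $12W$. On $I$, the automorphy factors of $\Gamma$ have absolute value at least $1$, so
\[
	\Bigl|\sum_\nu f_\nu(z)\bF(\sigma_lz)^\nu\Bigr|\le|\Phi_P(\sigma_lz)|\le\mu\qquad(z\in I).
\]
Inverting the matrix gives $|f_\nu|\le e^W\mu$ on $I$. By the maximum principle in $q$, the same bound holds on $\Im z\ge2$. This region contains a fixed compact set that $j$ maps onto a circle centered at $0$ of radius at least $1$, and $|\Delta|$ is bounded below on that set. Cauchy's inequality for the $p_\nu$ now gives
\[
	\mu\ge e^{-CW}\|P\|.
\]
On the other hand, \eqref{eq:upper} gives $|c_n|\le D^{CW}e^{2\pi n\eta}\|P\|$. On $\Im z\ge2\eta$, the terms of $\Phi_P$ with $n>n_1$ therefore contribute at most
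\[
	\frac{D^{CW}e^{-2\pi DW}}{1-e^{-2\pi\eta}}\|P\|\le\frac\mu2.
\]
Thus $\sum_{n\le n_1}|c_n|\ge\mu/2$, which proves the proposition.
\end{proof}

\section{Heights of Fourier coefficients}\label{sec3}

We keep the notation of Section~\ref{sec2-3}, fix a representation~\eqref{eq:coordinates}, and write $\Omega=(\Omega_1,\dots,\Omega_r)$. In Sections~\ref{sec3-1} and~\ref{sec3-2}, we assume that
\begin{align}\label{eq:hypothesis}
	H(n_1)\le e^W.
\end{align}
Put $b\coloneqq b_{n_1}\le e^W$. There are then linear forms $A_m\in\Z[Z_1,\dots,Z_r]$ such that
\begin{align}\label{eq:Am}
	b\,m^\kappa a(m)=A_m(\Omega),\qquad\|A_m\|\le re^W\qquad(1\le m\le n_1).
\end{align}
We use Siegel's lemma in its classical form~\cite[Lemma~2.9.1]{BG}: a system of $E$ homogeneous linear equations in $U>E$ unknowns, with integer coefficients bounded by $A\ge1$, has a nonzero integer solution bounded by $(UA)^{E/(U-E)}$.

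\subsection{An auxiliary function at the cusp \texorpdfstring{$0$}{0}}\label{sec3-1}

The spaces of cusp forms of weight at least $2$ on $\Gamma(L)$ have bases with integral Fourier coefficients~\cite[Theorem~3.52]{Shi}. Dividing by powers of $\Delta$, we may therefore rewrite~\eqref{eq:period} so that $g_s\in\Z((q^{1/L}))$ for all $s$.

Write each $\varphi_s$ as a quotient of coprime polynomials. Let $\calA\subset\C(z)$ be the ring generated by the coefficients of these polynomials, the reciprocals of the denominators, and
\[
	z,\quad z^{-1},\quad(2\pi i)^{-1},\quad a(0),\quad\Omega_1,\dots,\Omega_r.
\]
It is stable under $\theta$, and its elements have no poles in $\bbH$. The number $t_0$ of these generators does not depend on $K$. We assume from now on that $K\ge t_0+2$.

\begin{lemma}\label{lem:auxiliary}
Under~\eqref{eq:hypothesis}, there is a nonzero $P\in\calP_{D,W}$ with integer coefficients such that $\|P\|\le e^W$ and
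\[
	|\Phi_P(x+i\eta)|\le e^{-2M/\eta}\qquad(|x|\le\eta).
\]
\end{lemma}

\begin{proof}
Differentiating~\eqref{eq:period} gives
\[
	F_l(-1/z)=(z^2\theta)^{\kappa+l}\Bigl(z^kF+z^k\sum_sg_s\varphi_s\Bigr).
\]
The right-hand side is a fixed finite $\calA$-linear combination of series $\theta^tF$ and $\theta^tg_s$. In these series, replace $q^{1/L}$ by a variable $\xi$ independent of $z$. This defines a function $\Psi_l(z,\xi)$, holomorphic for $z\in\bbH$ and $0<|\xi|<1$, whose Laurent expansion in $\xi$ has a pole of order at most $C$. Expanding $\Delta$ and $j$ in $\xi$ as well, put
\[
	\Psi_P(z,\xi)\coloneqq\Delta^WP(j,\Psi_1,\dots,\Psi_N)=\sum_{m\ge-CD}B_m(z)\xi^m.
\]
Then
\begin{align}\label{eq:cusp-zero}
	\Phi_P(-1/z)=z^{12W}\Psi_P(z,e^{2\pi iz/L}).
\end{align}
We choose $P$ so that $B_m=0$ for all $m<LM$.

These conditions involve only coefficients of the $\Psi_l$ of index at most $LM+CD\le2LM$. Hence they involve $a(m)$ only for $m\le2M\le n_1$. Put
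\[
	b'\coloneqq b\cdot\operatorname{lcm}(1,\dots,2M)^\kappa,
\]
so that $b'\le e^{CM}$ by Chebyshev's bound. By~\eqref{eq:Am}, each relevant coefficient of $b'\Psi_l$ is an integer polynomial in the generators of $\calA$, of degree at most $C$ and norm at most $e^{CM}$. By~\eqref{eq:forms} with $y=1/2$, the relevant coefficients of $\Delta^Wj^t$ are integers bounded by $e^{CM}$.

It follows that, for $m<LM$, we can express $(b')^DB_m$ as a polynomial of degree at most $CD$ in the $t_0$ generators. Its coefficients are linear forms in the coefficients of $P$, with integer coefficients bounded by $e^{CDM}$. Fix such expressions and require all these linear forms to vanish. The numbers of equations and unknowns satisfy
\[
	E\le CMD^{t_0}=CD^{K+t_0}W,\qquad U=(W+1)\binom{D+N}{N}\ge\frac{D^{3K}W}{N!}.
\]
Siegel's lemma gives a nonzero integer solution with
\[
	\log\|P\|\le\log U+CD^{t_0-2K}\cdot DM=\log U+CD^{t_0+1-K}W\le W.
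\]

Now let $z=-1/(x+i\eta)$ with $|x|\le\eta$. Then $\Im z\ge1/(2\eta)$ and $|z|\le1/\eta$, so $z$ lies in a compact subset of $\bbH$ depending only on $D$. By~\eqref{eq:forms}, we have $|\Psi_P(z,\xi)|\le e^{CW}$ on the circle $|\xi|=e^{-\pi/L}$. Since $\Psi_P(z,\cdot)$ vanishes to order at least $LM$ at $0$, the Schwarz lemma and~\eqref{eq:cusp-zero} give
\[
	|\Phi_P(x+i\eta)|\le\eta^{-12W}e^{CW}e^{-\pi M(1/\eta-1)}\le e^{-2M/\eta}.\qedhere
\]
\end{proof}

\subsection{A coefficient of intermediate size}\label{sec3-2}

The segment in Lemma~\ref{lem:auxiliary} is short, but it lowers the mean of $\log|\Phi_P|$ by a multiple of $M$. Together with Proposition~\ref{prop:zero}, this produces a Fourier coefficient that is small but not too small.

\begin{proposition}\label{prop:intermediate}
Under~\eqref{eq:hypothesis}, there is $Q\in\Z[Z_1,\dots,Z_r]$ such that
\[
	\deg Q\le D,\qquad\|Q\|\le e^{CDW},\qquad e^{-\lambda^9W}\le|Q(\Omega)|\le e^{-\lambda W}.
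\]
\end{proposition}

\begin{proof}
Take $P=\sum_\nu p_\nu(X)Y^\nu$ from Lemma~\ref{lem:auxiliary}, and let $n$ be the least index with $|c_n|\ge e^{-\lambda^9W}$. Since $\|P\|\ge1$, Proposition~\ref{prop:zero} shows that $n$ exists and $n\le n_1$. Put $\Phi^*\coloneqq\sum_{m\ge n}c_mq^m$. On $\bbH$, we have
\[
	|\Phi_P-\Phi^*|\le n_1e^{-\lambda^9W}\le e^{-2\lambda^8W}=e^{-2M/\eta}.
\]
Thus $|\Phi^*(x+i\eta)|$ is at most $2e^{-2M/\eta}$ for $|x|\le\eta$, and at most $D^{CW}$ for all $x$ by~\eqref{eq:upper}. Jensen's inequality for $\Phi^*/q^n$ gives
\begin{align*}
	\log|c_n|&\le2\pi n\eta+\int_{-1/2}^{1/2}\log|\Phi^*(x+i\eta)|\,\dd x\\
	&\le2\pi DW+CW\log D-4\lambda W\le-3\lambda W.
\end{align*}

Let $Q$ be the coefficient of $q^n$ in
\[
	\sum_\nu b^{D-|\nu|}\Delta^Wp_\nu(j)\prod_{l=1}^N\Bigl(\sum_{m=1}^{n_1}m^lA_m(Z)q^m\Bigr)^{\nu_l}.
\]
It has integer coefficients and degree at most $D$, and~\eqref{eq:Am} gives $Q(\Omega)=b^Dc_n$. The bounds on $|Q(\Omega)|$ follow from $1\le b^D\le e^{DW}$. Finally, by~\eqref{eq:forms} with $y=\eta$, the coefficients of $\Delta^Wj^t$ up to $q^{n_1}$ are bounded by $D^{CW}e^{2\pi DW}$. Hence
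\[
	\|Q\|\le\|P\|\,D^{CW}e^{2\pi DW}\bigl(rn_1^{N+1}e^W\bigr)^D\le e^{CDW}.\qedhere
\]
\end{proof}

\subsection{Elimination of the periods}\label{sec3-3}

Since the $\Omega_l$ are arbitrary, no Liouville inequality is available for $Q(\Omega)$. We use instead the algebraic dependence of $r+1$ polynomials in $r$ variables. The following lemma is a quantitative form of the classical fact that elements with rationally independent valuations are algebraically independent. It plays the role of a criterion such as Philippon's~\cite{Phi}.

\begin{lemma}\label{lem:elimination}
Let $\delta\ge1$ be an integer, let $h\ge0$, and put $\Lambda\coloneqq2((r+1)\delta)^r$. Let $Q_0,\dots,Q_r\in\Z[Z_1,\dots,Z_r]$ have degree at most $\delta$ and norm at most $e^h$. Suppose that $|Q_l(\Omega)|=e^{-U_l}$ with $0<U_l<\infty$, and that $U_{l+1}\ge\Lambda U_l$ for $0\le l<r$. Then
\[
	U_0\le(r+1)(\Lambda h+2\log\Lambda).
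\]
\end{lemma}

\begin{proof}
Consider the $\Lambda^{r+1}$ products $Q^\nu=Q_0^{\nu_0}\cdots Q_r^{\nu_r}$ with $0\le\nu_l<\Lambda$. They have norm at most $e^{(r+1)\Lambda h}$, and together they involve at most $((r+1)\Lambda\delta)^r=\Lambda^{r+1}/2$ monomials. By Siegel's lemma, there is a nontrivial relation
\[
	\sum_\nu e_\nu Q^\nu=0,\qquad e_\nu\in\Z,\qquad|e_\nu|\le\Lambda^{r+1}e^{(r+1)\Lambda h}.
\]
If $\nu\ne\nu'$ and $t$ is the largest index at which they differ, then
\[
	\Bigl|\sum_l(\nu_l-\nu_l')U_l\Bigr|\ge U_t-(\Lambda-1)\sum_{l<t}U_l\ge U_0,
\]
because $(\Lambda-1)U_l\le U_{l+1}-U_l$. So, among the numbers $|Q^\nu(\Omega)|$ with $e_\nu\ne0$, the largest exceeds all others by a factor of at least $e^{U_0}$. Evaluating the relation at $\Omega$ and dividing by this largest number gives $1\le\Lambda^{2r+2}e^{(r+1)\Lambda h}e^{-U_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
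Choose an integer
\[
	K>\max\bigl(2\kappa+8,\ t_0+1,\ (r+1)10^r\bigr).
\]
Let $D$ be large, and put $D_l\coloneqq D^{10^l}$ for $0\le l\le r$ and $A\coloneqq D_r^{7K+1}$. Let $W$ be sufficiently large in terms of all the $D_l$, and suppose that $H(AW)\le e^W$.

Since $H$ is nondecreasing, \eqref{eq:hypothesis} holds for every pair $(D_l,W)$. Proposition~\ref{prop:intermediate} gives polynomials $Q_0,\dots,Q_r$, of degree at most $\delta=D_r$ and norm at most $e^h$ with $h=CD_rW$, such that
\[
	D_l^KW\le U_l\coloneqq-\log|Q_l(\Omega)|\le D_l^{9K}W.
\]
As $D_{l+1}=D_l^{10}$, we have $U_{l+1}/U_l\ge D^K\ge2(r+1)^rD^{r10^r}=\Lambda$. Lemma~\ref{lem:elimination} yields
\[
	D^KW\le U_0\le CD^{(r+1)10^r}W.
\]
Here $C$ is independent of $D$ and $W$, so this is false once $D$ has been fixed large enough. For that $D$, we conclude that $H(AW)>e^W$ for all large $W$. By monotonicity, $\liminf_{n\to\infty}n^{-1}\log H(n)\ge1/A$.
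\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Combine Proposition~\ref{prop:generating} with Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The points form a subgroup of $\calE$. If it is not dense, then by Kronecker's theorem some nonzero real linear form on $\calE$ maps it into $\Z$. Since $\calE\otimes_\R\C=\C^h$, there are $\mu_1,\dots,\mu_h\in\C$, not all zero, such that
\[
	a(m)\coloneqq\sum_s\mu_s\val_{j_m}(w_s)\in\Z\qquad(m\ge0).
\]
For $g=1$, each term of~\eqref{eq:RS} has residue $1$ at its positive pole and $-1$ at its negative pole, so no poles cancel. The sum is nonempty, because $S_w$ crosses an edge of the Farey tessellation. Its poles lie in $\Gamma w\cup\Gamma w'$, and these sets are disjoint for distinct closed geodesics. Hence $\sum a(m)q^m$ is a singular modular integral. But with $r=1$, $\Omega_1=1$, and $\kappa=0$, we have $H(n)\le e^{o(n)}$, contrary to Theorem~\ref{thm:main}.
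\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
In (i), all conjugates of $\alpha_m$ are bounded by $e^{o(m)}$, by Proposition~\ref{prop:generating}. So are the coordinates of $\alpha_m$ in an integral basis of $\bbK$, being fixed linear combinations of the conjugates. In (ii), Dirichlet's unit theorem shows in the same way that the exponents of $u_m$ in a system of fundamental units are bounded by $e^{o(m)}$. Either case gives a representation~\eqref{eq:coordinates} with $H(n)\le e^{o(n)}$, contrary to Theorem~\ref{thm:B}.

For (iii), we use the Hecke relation of~\cite[Theorem~3]{DIT11}, which in our normalization reads
\[
	\Tr_d(j_m)=\sum_{n\mid m}\left(\frac{d}{m/n}\right)\Tr_{dn^2}(j_1)\qquad(m\ge1).
\]
It would give $m^\kappa\Tr_d(j_m)\in\Omega\Z$. The numbers $\Tr_d(j_m)$ form a sequence of real quadratic values, which is nonzero since $\Tr_d(1)>0$. We again obtain $H(n)\le e^{o(n)}$, a contradiction.
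\end{proof}

\begin{remark}
Theorem~\ref{thm:main} applies in every even weight to any modular integral whose rational period function has a nonzero finite pole. It therefore also covers the higher weight modular integrals of~\cite{DIT10} with such period functions, and the orientation-sensitive cycle integrals of~\cite{Mat26b}. For $k\ge2$, Knopp~\cite{Kn81} showed that the remaining rational period functions are spanned by $1-z^{-k}$ and, when $k=2$, by $1/z$. Consequently, a modular integral of weight $k\ge2$ with rational period function and integral Fourier coefficients is the sum of a modular form, a constant, and, when $k=2$, a multiple of $E_2$.
\end{remark}

\begin{example}
Let $w=(1+\sqrt5)/2$, so that $\ell_w=4\log w$. The points $v\in\Gamma w$ with $vv'<0$ are the four roots of $z^2\pm z-1$. For $g=1$, formula~\eqref{eq:RS} becomes
\[
	R(S)=2\sqrt5\left(\frac1{z^2-z-1}+\frac1{z^2+z-1}\right).
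\]
By~\eqref{eq:arc}, every $f\in\C[j]$ satisfies
\[
	\val_f(w)=\frac{2\sqrt5}{\log w}\int_{\pi/3}^{\pi/2}f(e^{it})\,\frac{\sin t}{5-4\cos^2t}\,\dd t.
\]
Thus the numbers $\val_{j^m}(w)$ are the moments of a probability measure on $[0,1728]$, whose mean is Kaneko's value $706.3248\ldots$. Theorem~\ref{thm:A} says that the integrals of integer polynomials against this measure are dense in $\R$. In particular, they take arbitrarily small nonzero values, although no nonzero integer polynomial has supremum norm less than $1$ on $[0,1728]$.
\end{example}

\begin{thebibliography}{BDGP96}

\bibitem[ABS20]{ABS}
C.~Alfes-Neumann, K.~Bringmann, and M.~Schwagenscheidt, \emph{On the rationality of cycle integrals of meromorphic modular forms}, Math. Ann. \textbf{376} (2020), 243--266.

\bibitem[BDGP96]{BDGP}
K.~Barr\'e-Sirieix, G.~Diaz, F.~Gramain, and G.~Philibert, \emph{Une preuve de la conjecture de Mahler--Manin}, Invent. Math. \textbf{124} (1996), 1--9.

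\bibitem[BHI25]{BHI}
P.~Bengoechea, S.~Herrero, and \"O.~Imamo\={g}lu, \emph{Real part of cycle integrals and conjectures of Kaneko}, arXiv:2505.14500.

\bibitem[BI19]{BI}
P.~Bengoechea and \"O.~Imamo\={g}lu, \emph{Cycle integrals of modular functions, Markov geodesics and a conjecture of Kaneko}, Algebra Number Theory \textbf{13} (2019), 943--962.

\bibitem[BG06]{BG}
E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem[CDT25]{CDT}
F.~Calegari, V.~Dimitrov, and Y.~Tang, \emph{The unbounded denominators conjecture}, J. Amer. Math. Soc. \textbf{38} (2025), 627--702.

\bibitem[DV21]{DV}
H.~Darmon and J.~Vonk, \emph{Singular moduli for real quadratic fields: a rigid analytic approach}, Duke Math. J. \textbf{170} (2021), 23--93.

\bibitem[DIT10]{DIT10}
W.~Duke, \"O.~Imamo\={g}lu, and \'A.~T\'oth, \emph{Rational period functions and cycle integrals}, Abh. Math. Semin. Univ. Hambg. \textbf{80} (2010), 255--264.

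\bibitem[DIT11]{DIT11}
W.~Duke, \"O.~Imamo\={g}lu, and \'A.~T\'oth, \emph{Cycle integrals of the $j$-function and mock modular forms}, Ann. of Math. (2) \textbf{173} (2011), 947--981.

\bibitem[DIT17]{DIT17}
W.~Duke, \"O.~Imamo\={g}lu, and \'A.~T\'oth, \emph{Modular cocycles and linking numbers}, Duke Math. J. \textbf{166} (2017), 1179--1210.

\bibitem[HH]{HH}
\emph{Briefwechsel H.~Hasse -- E.~Hecke}, edited by P.~Roquette, \url{https://www.mathi.uni-heidelberg.de/~roquette/Transkriptionen/hashec_030920.pdf}.

\bibitem[Kan09]{Kan}
M.~Kaneko, \emph{Observations on the `values' of the elliptic modular function $j(\tau)$ at real quadratics}, Kyushu J. Math. \textbf{63} (2009), 353--364.

\bibitem[Kno74]{Kn74}
M.~I.~Knopp, \emph{Some new results on the Eichler cohomology of automorphic forms}, Bull. Amer. Math. Soc. \textbf{80} (1974), 607--632.

\bibitem[Kno81]{Kn81}
M.~I.~Knopp, \emph{Rational period functions of the modular group II}, Glasgow Math. J. \textbf{22} (1981), 185--197.

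\bibitem[KZ84]{KZ}
W.~Kohnen and D.~Zagier, \emph{Modular forms with rational periods}, Modular forms (Durham, 1983), Horwood, Chichester, 1984, 197--249.

\bibitem[Mat26a]{Mat26a}
T.~Matsusaka, \emph{Distribution of Kaneko's val function}, arXiv:2609.00560.

\bibitem[Mat26b]{Mat26b}
T.~Matsusaka, \emph{Modular integrals for individual modular knots}, arXiv:2609.27574.

\bibitem[Nes96]{Nes}
Yu.~V.~Nesterenko, \emph{Modular functions and transcendence questions}, Sb. Math. \textbf{187} (1996), 1319--1348.

\bibitem[Phi86]{Phi}
P.~Philippon, \emph{Crit\`eres pour l'ind\'ependance alg\'ebrique}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{64} (1986), 5--52.

\bibitem[Shi71]{Shi}
G.~Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Iwanami Shoten and Princeton University Press, 1971.

\bibitem[Zag02]{Zag}
D.~Zagier, \emph{Traces of singular moduli}, Motives, polylogarithms and Hodge theory, Part I (Irvine, 1998), International Press, 2002, 211--244.

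\end{thebibliography}

\end{document}
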